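\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Asymptotic stability with optimal rates and without smallness for a NLS equation with concentrated nonlinearity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation in $\R^3$ with a focusing nonlinearity $|q|^{2\sigma}q$ concentrated at a point, for $0<\sigma<1/\sqrt2$. Adami, Noja and Ortoleva studied its solutions with integrable data close to a standing wave. We treat all integrable data of finite energy, and we find the best decay exponent of the remainder in the resolution into a standing wave and a free wave. If the limiting standing wave is not zero, the remainder is $O(t^{-1})$ in $L^2$. This exponent is optimal, so the rate $t^{-5/4}$ previously stated for small data does not hold in general. If the limiting standing wave is zero, the optimal exponent is $\frac{2+\sigma}{2+4\sigma}$ for $\sigma\le\frac14$, then $\frac34$ up to and including $\sigma=\frac12$, and $\frac{1-\sigma}{4\sigma}$ for $\sigma>\frac12$.
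\end{abstract}

\section{Introduction}

In this paper we determine how fast a solution of the three-dimensional Schr\"odinger equation with a concentrated nonlinearity separates into a standing wave and free radiation.

We first recall the model of \cite{ADFT}. With $G_0=1/(4\pi|x|)$, the energy space is
\[
V=\{u\in L^2(\R^3):\ u=\phi+qG_0,\ \nabla\phi\in L^2,\ q\in\C\},\qquad
\|u\|_V^2=\|u\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2+|q|^2 .
\]
The number $q$ is called the \emph{charge}. The equation is
\begin{equation}\label{nls}
i\frac{du}{dt}=H_{\alpha(u)}u,\qquad \alpha(u)=-\nu|q|^{2\sigma},\quad \nu>0,
\end{equation}
where the point interaction $H_\alpha$ acts as $H_\alpha u=-\Delta\phi$, with the boundary condition $\phi(0)=\alpha q$. For $0<\sigma<1$ each $u_0\in V$ generates a unique solution $u\in C(\R^+,V)$. It conserves mass and energy, and is bounded in $V$ \cite{ADFT,ADFT2}. The standing waves are $e^{i(\omega t+\theta)}\Phi_\omega$, where
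\[
\Phi_\omega(x)=\Big(\frac{\sqrt\omega}{4\pi\nu}\Big)^{\frac1{2\sigma}}\frac{e^{-\sqrt\omega|x|}}{4\pi|x|},\qquad \omega>0,
\]
and they are orbitally stable in $V$ \cite{ADO}. We set $\Phi_0=0$, and denote by $U_t$ the kernel of the free propagator.

The main theorem of Adami, Noja and Ortoleva \cite{ADO} concerns the range $\sigma<1/\sqrt2$, where the linearization has neither nonzero eigenvalues nor threshold resonances. It assumes that $u_0$ is close to a standing wave in $V\cap L^1_w$, with $w=1+|x|^{-1}$. It states that $u(t)$ is the sum of a standing wave, a free wave and a remainder of size $O(t^{-5/4})$ in $L^2$. Note that $V\cap L^1_w=V\cap L^1$. The sequel \cite{ADO2} treats small data for an interval of powers above $1/\sqrt2$. Both papers follow the scheme of \cite{SW,BP}, which had been applied to the one-dimensional model in \cite{BKKS,KKS}. We refer to \cite{T} for a review, and to \cite{HKV} for large data scattering in the one-dimensional defocusing cubic case.

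We remove the smallness assumption and obtain the best exponents. Let
\[
\gamma(\sigma)=\begin{cases}
\dfrac{2+\sigma}{2+4\sigma}, & 0<\sigma\le\frac14,\\[2mm]
\dfrac34, & \frac14<\sigma\le\frac12,\\[2mm]
\dfrac{1-\sigma}{4\sigma}, & \frac12<\sigma<\frac1{\sqrt2}.
\end{cases}
\]

\medskip\noindent{\bf Theorem (Asymptotic stability for arbitrary data).}
{\it Let $0<\sigma<1/\sqrt2$ and $u_0\in V\cap L^1(\R^3)$. There exist $\omega_\infty\ge0$, $\theta_\infty\in\R$ and $\psi_\infty\in L^2(\R^3)$ such that
\begin{equation}\label{res}
u(t)=e^{i(\omega_\infty t+\theta_\infty)}\Phi_{\omega_\infty}+U_t*\psi_\infty+r_\infty(t),
\end{equation}
where, as $t\to+\infty$,
\begin{itemize}
\item[(a)] $\|r_\infty(t)\|_{L^2}=O(t^{-1})$ if $\omega_\infty>0$;
\item[(b)] $\|r_\infty(t)\|_{L^2}=O(t^{-\gamma(\sigma)})$ if $\omega_\infty=0$.
\end{itemize}
For the single value $\sigma=1/4$, the bound in (b) is to be read as $O(t^{-3/4+\epsilon})$ for every $\epsilon>0$.}

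\medskip\noindent{\bf Theorem (Optimality).}
{\it Let $0<\sigma<1/\sqrt2$.
\begin{itemize}
\item[(a)] Each $\Phi_{\omega_0}$ with $\omega_0>0$ has a neighbourhood in $V\cap L^1$ in which a residual set of data satisfies $\omega_\infty>0$ and $\limsup_{t\to+\infty} t^{1+\epsilon}\|r_\infty(t)\|_{L^2}=\infty$ for all $\epsilon>0$.
\item[(b)] For every $\epsilon>0$ there is $u_0\in V\cap L^1$ with $\omega_\infty=0$ and $\limsup_{t\to+\infty} t^{\gamma(\sigma)+\epsilon}\|r_\infty(t)\|_{L^2}=\infty$.
\end{itemize}}

\medskip
Free waves tend weakly to zero, so the three terms of \eqref{res} are determined by the solution. Case (a) occurs for all data of negative energy, and for all data close to a standing wave in the norm of $V$ alone, because then the charge stays away from zero.

Part (a) of the second theorem shows that the exponent $5/4$ of \cite{ADO} has to be replaced by $1$. The reason is that a shell of radius $R$, unit width and unit $L^1$ norm has $L^2$ norm of order $1/R$, and reaches the origin only at times of order $R$. The last step of the proof in \cite{ADO} applies Plancherel's identity with a weight, and so estimates a fractional Sobolev norm of the charge by its pointwise size.

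The case $\omega_\infty=0$ cannot be treated by perturbation of the free flow, since the nonlinearity is $L^2$-subcritical and arbitrarily small standing waves exist. For $\sigma>1/2$ the slowest solutions are asymptotically self-similar. For $1/4<\sigma\le1/2$ self-similar decay is impossible, which explains the jump of $\gamma$ at $1/2$. For $\sigma<1/4$ the rate is set by the nonlinear scattering of slow incoming waves. Our constants depend on the solution, and we do not treat the powers $\sigma\ge1/\sqrt2$.

The proof works with the scalar equation for the charge. We attach to every solution a modulated standing wave, defined by an ordinary differential equation that needs no smallness. We then bound the difference between the two at all amplitudes, by rescaling and a Liouville theorem.

Several ideas come from elsewhere. Limiting trajectories with restricted time spectrum were used by Komech and Komech \cite{KK} for the Klein--Gordon equation. There the spectrum is compact and the Titchmarsh theorem applies. On a half-line we compare complex singularities instead, in the spirit of the study of time-periodic point interactions in \cite{CCLR}. The passage from Liouville theorems to asymptotic stability and to scale-invariant bounds follows \cite{MM} and \cite{PQS}. Self-similar blow-up profiles for point nonlinearities were studied in \cite{HL}.

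Section \ref{s:pre} derives the charge equation. Section \ref{s:free} studies it in the absence of an incoming wave. Section \ref{s:mod} introduces the modulation equation and proves the Liouville theorem. Section \ref{s:decay} gives the time decay of the charge. The two theorems are proved in Sections \ref{s:as} and \ref{s:opt}. An appendix contains a lemma on the Gamma function.

\section{Preliminaries}\label{s:pre}

Throughout, $0<\sigma<1/\sqrt2$. We write
\[
F(q)=|q|^{2\sigma}q,\qquad D=-i\partial_t,\qquad \hat g(\tau)=\int e^{-i\tau t}g\,dt,\qquad k(t)=\min(t^{-1/2},t^{-3/2}).
\]
The spectrum of a function of $t$ is the support of its Fourier transform. For $\Im\tau\le0$ we take $\arg\sqrt\tau\in[-\pi/2,0]$.

\subsection{The charge equation}

The difference between $u$ and its spherical mean $u^{\rm rad}$ evolves freely, so only the mean matters. Put
\[
v(t,x)=4\pi(4\pi\nu)^{1/(2\sigma)}\,x\,u^{\rm rad}(t,x),\qquad x>0 .
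\]
This map identifies the radial parts of $L^2$, $V$ and $L^1$ with $L^2(\R^+)$, $H^1(\R^+)$ and $L^1(\R^+,x\,dx)$. It turns the free group into the Dirichlet group on the half-line. From now on $q(t)=v(t,0)$, and \eqref{nls} is the weak form of
\begin{equation}\label{half}
iv_t=-v_{xx},\qquad -v_x(t,0)=F(q(t)).
\end{equation}
The standing waves become $Ae^{i\lambda^2t-\lambda x}$ with $\lambda=|A|^{2\sigma}$.

Let $v^0$ be the Dirichlet evolution of $v_0=v(0)$, and let
\begin{equation}\label{f}
f(t)=v^0_x(t,0)=-\frac it\,(4\pi it)^{-1/2}\int_0^\infty xe^{ix^2/4t}v_0(x)\,dx .
\end{equation}
The explicit kernel gives
\begin{equation}\label{disp}
|v^0(t,x)|\lesssim xt^{-3/2},\qquad |f(t)|\lesssim t^{-3/2}.
\end{equation}
For $\Re\lambda>0$ set $\ell_\lambda(t)=\int_0^\infty v(t,x)e^{-\lambda x}dx$. By \eqref{half},
\begin{equation}\label{ell}
(D-\lambda^2)\ell_\lambda=F(q)-\lambda q .
\end{equation}
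Extend $q$ by zero to $t<0$, and let $\Lambda=\sqrt D$. We take the Laplace transform of \eqref{ell} in time, first at $\tau=\lambda^2$ and then at a general $\tau$. This gives the charge equation of \cite{ADFT} in the form
\begin{equation}\label{ch}
\Lambda q=F(q)+f\qquad(t>0),
\end{equation}
together with
\begin{equation}\label{ell2}
\ell_\lambda=(\lambda+\Lambda)^{-1}q+\int_0^\infty v^0e^{-\lambda x}dx .
\end{equation}
Finally, the sine transform $\tilde v(t,p)=\int_0^\infty v\sin(px)\,dx$ satisfies
\begin{equation}\label{sine}
\partial_t\big(e^{ip^2t}\tilde v\big)=ip\,e^{ip^2t}q(t).
\end{equation}

Equation \eqref{ch} is invariant under constant phase rotations and under
\[
q\mapsto B^{-1}q(t_0+B^{-4\sigma}t),\qquad f\mapsto B^{-1-2\sigma}f(t_0+B^{-4\sigma}t).
\]
We call this \emph{rescaling at $t_0$ by $B$}.

\subsection{The half derivative}

With $c_0=e^{-i\pi/4}/(2\sqrt\pi)$,
\[
\Lambda q(t)=c_0\int_{-\infty}^t\frac{q(t)-q(s)}{(t-s)^{3/2}}\,ds,\qquad
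[\Lambda,\chi]q(t)=c_0\int_{-\infty}^t\frac{\chi(t)-\chi(s)}{(t-s)^{3/2}}\,q(s)\,ds .
\]
The operator $\Lambda$ is causal, and acts on bounded functions in the sense of distributions. On functions vanishing near $-\infty$ its inverse is the Abel operator
\[
\Lambda^{-1}G(t)=c_1\int_{-\infty}^t(t-s)^{-1/2}G(s)\,ds,\qquad c_1=e^{i\pi/4}/\sqrt\pi .
\]

Apply $\Lambda^{-1}$ to $\Lambda(\chi q)=\chi\Lambda q+[\Lambda,\chi]q$, where $\chi$ is a cutoff. One obtains the usual gain of half a derivative in H\"older spaces. Thus a solution of \eqref{ch} on an interval $(a,T)$ which is bounded on $(-\infty,T]$ is $C^{1/2}$ on $[a+1,T]$ if $f$ is bounded, and is $C^1$ there if $f$ is Lipschitz. The bounds are uniform. In particular, uniformly bounded solutions with locally bounded forcing have locally uniformly convergent subsequences, and the equation passes to the limit.

Plancherel's theorem gives two sign properties. If $g$ is piecewise $C^1$ with compact support, then
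\begin{equation}\label{mass}
-\Im\int\bar g\,\Lambda g\,dt=\frac1{2\pi}\int_{\tau<0}|\tau|^{1/2}|\hat g|^2d\tau .
\end{equation}
If $g$ is $C^1$ and vanishes near $-\infty$, then
\begin{equation}\label{energy}
\Re\int_{-\infty}^T\dot{\bar g}\,\Lambda g\,dt\ge0 .
\end{equation}
For \eqref{energy}, apply to $\dot g1_{t<T}$ the multiplier $1/(i\sqrt\tau)$, whose real part is nonnegative.

\section{Solutions without incoming wave}\label{s:free}

\subsection{The charge does not return to zero}

\begin{lemma}\label{l:en}
There is $\delta\in(0,1/8)$ with the following property. Let $T\ge1/\delta$, let $|q|\le2$ on $(-\infty,T]$, and let $|q(0)|\ge1/2$. Suppose that \eqref{ch} holds on $(-1/\delta,T)$, and that on this interval
\[
\|f\|_{L^\infty}+\|\dot f\|_{L^\infty}+\|\dot f\|_{L^1}\le\delta .
\]
Then $|q(T)|>\delta$. Moreover, for every $T_0$ there is $\epsilon(T_0)>0$ such that, for $T\le T_0$, the conclusion persists if a function of modulus at most $\epsilon(T_0)$ is added to $f$.
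\end{lemma}

\begin{proof}
The last assertion follows from the first by compactness. Suppose $|q(T)|\le\delta$. Put $P=|q|^{2\sigma+2}$, and extend $q$ by zero beyond $T$.

Let $1\le R\le1/(4\delta)$ and $\chi(t)=\chi_0(t/R)$. Here $\chi_0$ is smooth and nondecreasing, equals $0$ on $(-\infty,-2]$ and $1$ on $[2,\infty)$, and satisfies $\chi_0\chi_0'>0$ on $[-1,1]$. We apply \eqref{energy} to $g=\chi q$, for which $\Lambda g=\chi F(q)+\chi f+K$ with $K=[\Lambda,\chi]q$.

The first term contributes
\[
\frac{P(T)}{2\sigma+2}+\frac\sigma{\sigma+1}\int\chi\dot\chi P .
\]
The second contributes $O(\delta)$, by an integration by parts. In the third we also integrate by parts. The boundary term is $O(\delta)$, and
\[
\dot K=\tfrac12\dot\chi\,\Lambda q+K_1,\qquad
K_1(t)=-\tfrac32c_0\int_{-\infty}^t\frac{\chi(t)-\chi(s)-\dot\chi(t)(t-s)}{(t-s)^{5/2}}\,q(s)\,ds .
\]
Using \eqref{ch} once more, we arrive at
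\begin{equation}\label{poh}
\frac{1-\sigma}{2(1+\sigma)}\int\chi\dot\chi P\le C\delta+\int_{-2R}^T|q|\,|K_1| .
\end{equation}

For $|t|\le4R$ the kernel of $K_1$ is $O(R^{-5/2}k((t-s)/R))$. For $t\ge4R$ it is $O((t+|s|)^{-5/2})$. Define
\[
m(R)=\sup_{R'\ge R}\Big(\frac R{R'}\Big)^{1/8}\Big(\frac1{R'}\int_{-R'}^{R'}|q|^2\Big)^{1/2}.
\]
Summing over dyadic regions in $t$ and $s$, we obtain from \eqref{poh}
\begin{equation}\label{poh2}
\frac1R\int_{-R}^RP\lesssim\delta+R^{-1/2}m(R)^2 .
\end{equation}
The last term is nonincreasing in $R$. Apply \eqref{poh2} and H\"older's inequality at the scales $R'\le1/(4\delta)$, and use $|q|\le2$ at larger scales. The result is
\[
m(R)^{2\sigma+2}\lesssim\delta+R^{-1/2}m(R)^2+(R\delta)^{1/4}.
\]
For fixed $R$ and $\delta\to0$, this gives $m(R)\lesssim R^{-1/(4\sigma)}+o(1)$. Hence, by \eqref{poh2},
\[
\int_{-R}^RP\lesssim R^{\frac12-\frac1{2\sigma}}+o(1).
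\]
On the other hand $\int_{-1}^1P\ge c>0$, by H\"older continuity. Since $\sigma<1$, we reach a contradiction by taking $R$ large and then $\delta$ small.
\end{proof}

\subsection{Appearance of a standing wave}

\begin{lemma}\label{l:rig}
Let $q\not\equiv0$ be a bounded solution of $\Lambda q=F(q)$ on $\R$. Then, along some sequence $t_n\to+\infty$, the translates $q(t_n+\cdot)$ converge locally uniformly to $Ae^{i|A|^{4\sigma}t}$ with $A\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:en} and a rescaling, $|q(t)|\ge c>0$ for large $t$. Apply \eqref{mass} to $g=\chi(t/R)q$, where $\chi\in C_c^\infty(0,\infty)$ equals $1$ on $[1,4]$. The function $\bar qF(q)$ is real and the commutator is $O(R^{-1/2})$, so both sides are $O(\sqrt R)$.

Let $\vartheta$ be a Schwartz function whose zero set is $[0,\infty)$. It follows that
\[
\int_{2R}^{3R}|\vartheta(D)q|^2=O(\sqrt R).
\]
So the integral is $O(R^{-1/4})$ on some subinterval of length $R^{1/4}$. Translating to the centres of these subintervals, we obtain a limit solution, again called $q$. It has spectrum in $[0,\infty)$ and satisfies $|q|\ge c$ on $\R$. We show that it is a standing wave.

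The functions $q$ and $G=\Lambda q$ extend to bounded holomorphic functions in the upper half-plane, continuous up to $\R$. Fix $t_1\in\R$ and put $g(y)=q(t_1+iy)$. Rotating the contour in the definition of $\Lambda$ gives, for $y>0$,
\begin{equation}\label{weyl}
G(t_1+iy)=-\frac1{\sqrt\pi}\int_0^\infty g'(y+s)\,s^{-1/2}ds .
\end{equation}
The quotient $W=G/q$ equals $|q|^{2\sigma}>0$ on $\R$. By reflection it extends to a meromorphic function on $\C$. The formula
\[
q(t)=W(t)^{1/\sigma}\big/\,\overline{q(\bar t)}
\]
then continues $q$ across $\R$. Thus $g$ continues analytically to negative $y$, until a first singular point $y_0$ is met, if there is one. At such a point
\[
g(y)=(y-y_0)^ej(y),
\]
with $j$ analytic, $j(y_0)\ne0$ and $e\in\R\setminus\{0,1,2,\dots\}$.

By analyticity, \eqref{weyl} holds for all $y>y_0$, with left side $W(t_1+iy)g(y)$. Differentiate it $n>e$ times and let $y\downarrow y_0$. The right side is asymptotic to a nonzero multiple of $(y-y_0)^{e-n-1/2}$. The left side is $(y-y_0)^e$ times a meromorphic function. These two behaviours are incompatible, so there is no singular point.

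A pole of $W$ in the lower half-plane would produce a singular point on its vertical line. Hence $W$ is entire.

Since $q$ is continuous up to $\R$ and $|q|\ge c$ there, its canonical factorization is $q=e^{i\omega t}q_1q_2$. Here $\omega\ge0$, $q_1$ is a Blaschke product, and $q_2^{\pm1}$ are bounded. By \eqref{weyl}, $e^{-i\omega t}G$ is bounded in the upper half-plane. It is divisible by $q_1$, because $W$ has no poles. So $W$ is bounded there, and by reflection it is a bounded entire function. Therefore $W$ is constant, and $Dq=\Lambda^2q=W^2q$.
\end{proof}

\section{Modulation equation and linearization}\label{s:mod}

\subsection{The modulation equation}

To a charge $q$ we attach a solution $S$ of
\begin{equation}\label{filter}
\dot S=i|q|^{4\sigma}S+\big(|q|^{4\sigma}+|S|^{4\sigma}\big)(q-S),
\end{equation}
and we set $\zeta=q-S$. For the solution of \eqref{half} we take $S=0$ for $t\le0$. Peano's theorem gives a solution $S$, which is global and bounded because
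\begin{equation}\label{Smod}
\tfrac d{dt}|S|\le\big(|q|^{4\sigma}+|S|^{4\sigma}\big)(|q|-|S|).
\end{equation}
Equation \eqref{filter} is compatible with rescaling.

A \emph{trajectory} is a pair of bounded functions $(q,S)$ which solves \eqref{ch} and \eqref{filter} on an interval $(t_-,T]$, with $t_-\ge-\infty$. If $t_-$ is finite, we require $q=S=0$ before $t_-$ and $S(t_-)=0$.

An \emph{envelope} of a trajectory is a positive, locally Lipschitz function $E$ on $(t_-,T]$ such that
\[
|\zeta|\le E,\qquad |\dot E|\le2E^{1+4\sigma}\ \text{ a.e. on }\{|S|<E\}.
\]
We set $E=0$ before $t_-$. Given an envelope, we write
\[
\lambda=\max(|S|,E)^{2\sigma},\qquad \Omega=\lambda^2,\qquad
E^*(t)=\Omega(t)\int_{-\infty}^tk\big(\Omega(t)(t-s)\big)E(s)\,ds .
\]
It follows directly from \eqref{filter} that
\begin{equation}\label{slow}
\big|\tfrac d{dt}|S|\big|+|\dot S-i\Omega S|\lesssim\Omega E,\qquad
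|S||\dot\Omega|\lesssim\Omega^2E,\qquad |\dot\Omega|\lesssim\Omega^2 .
\end{equation}

Let $S^{t_0}(s)=S(t_0)e^{i\Omega(t_0)(s-t_0)}$. \emph{Replacing the past at $t_0$} means changing $q$ into $S^{t_0}$ on $(-\infty,t_0)$. For $t>t_0$ this adds to the forcing the term
\[
H(t)=c_0\int_{-\infty}^{t_0}(t-s)^{-3/2}(q-S^{t_0})(s)\,ds .
\]
The next lemma shows that the past enters only through $E$, however large $S$ may have been.

\begin{lemma}\label{l:osc}
With constants depending only on $\sigma$,
\begin{align}
|H^{(j)}(t)|&\lesssim\int_{-\infty}^{t_0}(t-s)^{-3/2-j}E(s)\,ds,&&j=0,1,\label{H}\\
|\Lambda S-\lambda S|&\lesssim\lambda E^*,\label{LS}\\
\big|(\lambda+\Lambda)^{-j}q-(2\lambda)^{-j}S\big|&\lesssim\lambda^{-j}E^*,&&j=1,2.\label{RS}
\end{align}
In \eqref{RS} the parameter $\lambda$ is frozen at the time of evaluation.
\end{lemma}

\begin{proof}
For $r>0$, differentiate $e^{rs}S/(r+i\Omega)$ with respect to $s$ and use \eqref{slow}. This gives
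\[
\Big|\int_{-\infty}^{t_0}e^{-r(t_0-s)}(S-S^{t_0})\,ds\Big|
\lesssim\int_{-\infty}^{t_0}e^{-r(t_0-s)}\frac{\Omega(s)}{r+\Omega(s)}E(s)\,ds .
\]
All the kernels involved are superpositions of exponentials, so it suffices to integrate this inequality in $r$.

We have $t^{-3/2}=c\int_0^\infty e^{-rt}\sqrt r\,dr$, which yields \eqref{H}. It also bounds the left side of \eqref{LS} by
\[
C\int_{-\infty}^t\min\big(\Omega(s)(t-s)^{-1/2},(t-s)^{-3/2}\big)E(s)\,ds .
\]
By \eqref{slow}, $\Omega(s)\le2\Omega(t)$ for $t-s\le c/\Omega(t)$, and \eqref{LS} follows.

Finally, push the Fourier inversion contour onto the positive imaginary axis. This writes the kernel of $(1+\Lambda)^{-j}$ as $\int_0^\infty e^{-rt}\varrho_j(r)\,dr$, with $|\varrho_j|\lesssim\sqrt r/(1+r)$. Since $\int e^{-rt}|\varrho_j|\,dr\lesssim k(t)$, we obtain \eqref{RS} by scaling.
\end{proof}

\begin{cor}\label{c:drop}
Let $R_0=1+1/\delta$. There is $\delta_1>0$ with the following property. Consider a trajectory with $t_-<-R_0$ and $0\le T\le T_0$, such that $|S|\le1=|S(0)|$ on $[0,T]$. Suppose that
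\[
E\le\delta_1\ \text{ and }\ |f|\le\epsilon(T_0)\quad\text{on }[-R_0,T],\qquad
\int_{-\infty}^{-1}|s|^{-3/2}E\,ds\le\delta_1 .
\]
Then $|q(T)|>\delta$.
\end{cor}

\begin{proof}
By \eqref{slow}, $|S|=1+O(\delta_1R_0)$ on $[-R_0,\min(T,R_0)]$. This settles the case $T\le R_0$. Otherwise replace the past at $-R_0$. The new charge is bounded by $2$. By \eqref{H}, the term $H$ satisfies the hypothesis of Lemma \ref{l:en} when $\delta_1$ is small, and that lemma applies.
\end{proof}

\subsection{The linearized problem}

\begin{lemma}\label{l:lin}
Consider trajectories $(q_n,S_n)$ with final time $0$, starting times tending to $-\infty$, forcings $f_n$ and envelopes $E_n$. Let $|S_n(0)|=1$ and $\ve_n=E_n(0)\to0$. Suppose that, for some $C$ and every $L$,
\[
\limsup_n\ \sup_{[-L,0]}E_n/\ve_n\le C,\qquad \sup_{[-L,0]}|f_n|=o(\ve_n),
\]
and that
\[
\lim_{L\to\infty}\limsup_n\ \frac1{\ve_n}\int_{-\infty}^{-L}|s|^{-3/2}E_n\,ds=0 .
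\]
Then $\zeta_n(0)=o(\ve_n)$.
\end{lemma}

\begin{proof}
Fix $L$, drop the index $n$, and replace the past at $-L$. After a phase rotation and a rescaling by $1+O_L(\ve)$, we may assume $S^{-L}(t)=e^{it}$. Write
\[
q=e^{it}(1+X),\qquad S=e^{it}(1+Y),\qquad \rho=X-Y,
\]
with $X=Y=0$ before $-L$. By \eqref{slow}, $X$ and $Y$ are $O_L(\ve)$. Equations \eqref{ch} and \eqref{filter} become
\begin{align*}
\mathcal MX:=\sqrt{1+D}\,X-X-2\sigma\Re X&=e^{-it}(f+H)1_{t>-L}+O_L(\ve^2),\\
\dot\rho+2\rho&=\dot X-4\sigma i\Re X+O_L(\ve^2).
\end{align*}

For $\Im\tau\le0$, let $\kappa_\pm=\sqrt{1\pm\tau}$, with $\Re\kappa_\pm\ge0$. Put $\Sigma=(\kappa_++\kappa_-)/2$ and $\Delta=(\kappa_+-\kappa_-)/2$. Then $\Sigma^2+\Delta^2=1$ and $2\Sigma\Delta=\tau$. Acting on real and imaginary parts, $\mathcal M$ has the symbol
\[
\begin{pmatrix}\Sigma-1-2\sigma&i\Delta\\-i\Delta&\Sigma-1\end{pmatrix},\qquad\text{with determinant }2(\Sigma-1)(\Sigma-\sigma).
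\]
Hence $\rho=\mathcal T(D)\mathcal MX+O_L(\ve^2)$, where
\begin{align*}
\mathcal T&=\frac1{i\tau+2}\begin{pmatrix}i\tau&0\\-4\sigma&i\tau\end{pmatrix}\mathcal M^{-1}\\
&=\frac1{2(i\tau+2)(\Sigma-\sigma)}
\begin{pmatrix}i\tau&-2\Sigma(1+\Sigma)\\2\Sigma(1+\Sigma)-4\sigma&i\tau-4i\sigma\Delta\end{pmatrix}.
\end{align*}
The factor $\Sigma-1$, which corresponds to the generalized kernel of the linearization, has cancelled. Moreover $\Sigma\ne\sigma$. Otherwise one of $\kappa_\pm$ would equal $\sigma-\sqrt{1-\sigma^2}$, which is negative because $\sigma<1/\sqrt2$.

Thus $\mathcal T$ is holomorphic in the lower half-plane and is a symbol of order $-1/2$ at infinity. On $\R$ it is smooth, apart from square-root singularities at $\pm1$. Its kernel is therefore causal and bounded by $Ck(t)$. By \eqref{H},
\[
|H(t)|\lesssim\ve(t+L)^{-1/2}+\int_{-\infty}^{-2L}|s|^{-3/2}E\,ds\qquad(-L<t\le0).
\]
We conclude that
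\[
|\zeta(0)|\lesssim\ve L^{-1/2}+\int_{-\infty}^{-2L}|s|^{-3/2}E\,ds+o(\ve).
\]
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{A Liouville theorem}

\begin{prop}\label{p:liou}
A trajectory on $(-\infty,0]$ with $f=0$ satisfies $\zeta\equiv0$. In particular, $q$ is zero or a standing wave.
\end{prop}

\begin{proof}
Let $A(t)=\sup_{s\le t}|q(s)|$. We have $|S|\le A$, since otherwise \eqref{Smod} would make $S$ unbounded in the past.

Suppose first that $A(t)\lesssim|t|^{-1/(4\sigma)}$. Apply \eqref{mass} to $g=\chi(t/R)\,q1_{t\le0}$, where $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. The left side is at most
\[
CR^{-1/2}A(-R)\int_{-2R}^0|q|\,dt,
\]
which tends to zero because $\sigma<1$. So $q1_{t\le0}$ has spectrum in $[0,\infty)$. It is the boundary value of a bounded holomorphic function and vanishes on a half-line. Hence $q=S=0$.

Suppose now that $|t|A(t)^{4\sigma}$ is unbounded. Given $L$, start from a point $t$ where this quantity is much larger than $L$. Move from $t$ to $t+LA(t)^{-4\sigma}$ as long as this more than doubles $A$. The process stops because $A$ is bounded, and the total displacement is a convergent geometric sum. We obtain $t_j\to-\infty$ and $L_j\to\infty$ such that
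\[
t_j+L_jA(t_j)^{-4\sigma}\le t_j/2,\qquad A\big(t_j+L_jA(t_j)^{-4\sigma}\big)\le2A(t_j).
\]
Rescale by $A(t_j)$, at a point before $t_j$ where $|q|\ge A(t_j)/2$. A subsequence converges to a nonzero bounded solution on $\R$.

By Lemma \ref{l:rig} and a diagonal argument, there are $s_j\to-\infty$ with the following property. The trajectories $(q_j,S_j)$, rescaled at $s_j$ by $|q(s_j)|$ and rotated, are uniformly bounded on $(-\infty,0]$, and $q_j\to e^{it}$ locally uniformly. When $q=e^{it}$, equation \eqref{filter} gives $\frac d{dt}|\zeta|\le-|\zeta|$, so its only bounded solution is $S=q$. Hence $\zeta_j\to0$ locally uniformly on $(-\infty,0]$.

We can thus choose $\eta_j\to0$ so slowly that
\[
|\zeta_j(s)|<E_j(s):=\eta_j\big(1+\eta_j^4\max(-s,0)\big)^{1/4}\qquad\text{for }s\le0 .
\]
Suppose that, for infinitely many $j$, there is a first time $T_j>0$ at which $|\zeta_j|=\eta_j$. Then $E_j$ is an envelope up to $T_j$.

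We claim that $|S_j(T_j)|$ is bounded below. If it is less than $1/2$, rescale by $1/2$ at the last time before $T_j$ at which $|S_j|=1/2$. Corollary \ref{c:drop} then gives $|q_j(T_j)|>\delta/2$, and the claim follows.

After rescaling at $T_j$ by $|S_j(T_j)|$, Lemma \ref{l:lin} applies. It gives $\zeta_j(T_j)=o(\eta_j)$, a contradiction. Therefore $|\zeta|\le\eta_j|q(s_j)|$ on $[s_j,0]$ for all large $j$, and $\zeta\equiv0$.
\end{proof}

\section{Time decay of the charge}\label{s:decay}

We return to the solution with datum in $V\cap L^1$. The goal of this section is the following result.

\begin{theo}\label{t:charge}
One of the following alternatives holds as $t\to+\infty$.
\begin{itemize}
\item[(a)] There are $\omega_\infty>0$ and $\theta_\infty$ such that $q(t)=\omega_\infty^{1/(4\sigma)}e^{i(\omega_\infty t+\theta_\infty)}+O(t^{-1})$. Moreover $\zeta(t)=O(t^{-3/2})$.
\item[(b)] $q(t)=O(t^{-1/(4\sigma)})$ if $\sigma>1/2$, and $q(t)=O(t^{-1})$ if $\sigma\le1/2$. For $\sigma=1/4$ the last bound is replaced by $O(t^{-1+\epsilon})$ for every $\epsilon>0$.
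\end{itemize}
\end{theo}

\subsection{A majorant valid at all amplitudes}

Define
\[
\mu=\min\Big(2\sigma,\frac12\Big),\qquad \beta=\min\Big(\frac1{4\sigma},\frac3{2+4\sigma}\Big),\qquad h(t)=(1+t)^{-\beta},
\]
except that for $\sigma=1/4$ we take any $\beta\in(3/4,1)$. In all cases, for $t\ge1$,
\begin{equation}\label{h}
t^{-1}\lesssim h^{4\sigma},\qquad t^{-3/2}\int_0^th\,ds\lesssim h(t)^{1+2\sigma}.
\end{equation}
For $M\ge1$ let
\[
E_M=Mh\,\min\big(1,(Mh/|S|)^\mu\big).
\]
On any interval $[0,t]$ where $|\zeta|\le E_M$, this is an envelope, and $\lambda=\max(|S|,Mh)^{2\sigma}$.

\begin{prop}\label{p:maj}
There is $M$ such that $|\zeta|\le E_M$ on $[0,\infty)$. The envelope $E=E_M$ satisfies
\begin{equation}\label{star}
E^*+\lambda^{-1}t^{-3/2}\lesssim E\qquad(t\ge1).
\end{equation}
\end{prop}

\begin{proof}
Suppose $|\zeta|\le E_M$ on $[0,t]$, with $t\ge1$. Rescale at $t$ by $B=\max(|S(t)|,Mh(t))$, and put
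\[
b=Mh(t)/B\le1,\qquad \ve=b^{1+\mu},\qquad T=tB^{4\sigma}\gtrsim M^{4\sigma}.
\]
The rescaled envelope $E$ and forcing $f$ satisfy $E(0)=\ve$ and
\begin{gather}
E\lesssim b\ \text{ on }[-T/2,0],\qquad E\lesssim\ve\ \text{ on }[-\min(T/2,c/\ve),0],\label{E1}\\
\sup_{[-T/2,0]}|f|+\int_{-\infty}^{-T/2}|s|^{-3/2}E\,ds\lesssim M^{-2\sigma}b^{1+2\sigma}\le M^{-2\sigma}\ve .\label{E2}
\end{gather}
The first bound in \eqref{E1} follows from $E_M\le Mh$, and it implies the second when $b=1$. If $b<1$, then $|S(0)|=1$. As long as $1/2\le|S|\le2$ we have $E\lesssim\ve$, and by \eqref{slow} this lasts for a time $c/\ve$. The bound \eqref{E2} follows from \eqref{disp} and \eqref{h}.

The interval $[-T/2,-c/\ve]$ contributes at most $Cb\sqrt\ve=C\ve\,b^{(1-\mu)/2}$ to $\int|s|^{-3/2}E$. So \eqref{star} follows from \eqref{E1} and \eqref{E2}, once the first assertion is known.

If the first assertion fails, there are $t_n\to\infty$ and $M_n\to\infty$ such that $|\zeta|\le E_{M_n}$ on $[0,t_n]$, with equality at $t_n$. After the above rescaling, $|\zeta_n(0)|=\ve_n$ and $T_n\to\infty$. We pass to a subsequence and distinguish two cases.

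\emph{Case $b_n\to0$.} The bounds just proved are the hypotheses of Lemma \ref{l:lin}. Hence $\zeta_n(0)=o(\ve_n)$, which is absurd.

\emph{Case $\inf b_n>0$.} Now $|S_n(0)|\le1$ and $|q_n(0)|\le2$. Fix a large constant $A$. We claim that for each $R$ we have $|S_n|<A$ on $[-R,0]$ when $n$ is large.

If not, rescale by $A$ at the last time in $[-R,0]$ at which $|S_n|=A$. By \eqref{E1} and \eqref{E2}, the envelope and its weighted integral are $O(1/A)+o(1)$. The forcing tends to zero, and the remaining time is bounded. Corollary \ref{c:drop} gives $|q_n(0)|>\delta A$, which is false for $A>2/\delta$.

Choose $R_n\to\infty$ so slowly that $|S_n|\le A$ on $[-R_n,0]$ and $R_n\le T_n/4$. Replace the past at $-R_n$. The charges are now uniformly bounded. By \eqref{H}, \eqref{E1} and \eqref{E2}, the total forcing tends to zero locally uniformly. A subsequence converges to a trajectory on $(-\infty,0]$ with $f=0$ and $\zeta(0)\ne0$. This contradicts Proposition \ref{p:liou}.
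\end{proof}

\subsection{Variation of the amplitude}

The mass carried by the instantaneous ground state provides a corrected amplitude,
\[
N(t)=\big(4\lambda|\ell_\lambda(t)|^2\big)^{1/(2-2\sigma)},\qquad\lambda=|S(t)|^{2\sigma}.
\]

\begin{lemma}\label{l:drift}
Let $E$ be an envelope satisfying \eqref{star}. At the times $t\ge1$ when $E/|S|$ is sufficiently small,
\begin{gather}
\ell_\lambda=\frac{S+O(E)}{2\lambda},\qquad \partial_\lambda\ell_\lambda=-\frac{S+O(E)}{4\lambda^2},\label{l12}\\
N=|S|+O(E),\qquad|\dot N|\lesssim|S|^{4\sigma-1}E^2 .\label{drift}
\end{gather}
\end{lemma}

\begin{proof}
Formulas \eqref{l12} follow from \eqref{ell2}, \eqref{disp}, \eqref{RS} and \eqref{star}. For the derivative of $N$ we may assume $|S(t)|=1$, by scaling. Then \eqref{l12} gives $\partial_\lambda(\lambda|\ell_\lambda|^2)=O(E)$, and \eqref{slow} gives $\dot\lambda=O(E)$. At fixed $\lambda$, \eqref{ell} yields
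\begin{equation}\label{quad}
\partial_t|\ell_\lambda|^2=-2\big(|q|^{2\sigma}-\lambda\big)\Im(\bar\ell_\lambda q).
\end{equation}
Both factors on the right are $O(E)$.
\end{proof}

Take $E=E_M$, and put $d=2+2\mu-4\sigma$. This number is positive because $\sigma<3/4$. When $|S|/h$ is large, \eqref{drift}, the definition of $E_M$ and $N\asymp|S|$ give $|\frac d{dt}N^d|\lesssim h^{2+2\mu}$. Moreover
\[
\int_t^\infty h^{2+2\mu}ds\lesssim t^{-\beta_0d},\qquad
\beta_0=\begin{cases}1,&\sigma<1/4,\\ (3\beta-1)/2,&\sigma=1/4,\\ 1/(4\sigma),&\sigma>1/4,\end{cases}
\]
and $\beta_0\le\beta$. Suppose that $t^{\beta_0}|S(t)|$ exceeds a large constant at some time $t\ge1$. By continuity, $N$ then stays forever within a factor $2$ of its value at that time, and it converges. We have proved the dichotomy
\begin{equation}\label{dich}
\text{either}\quad\lim_{t\to\infty}|S(t)|>0,\qquad\text{or}\quad|q|+|S|\lesssim t^{-\beta_0}.
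\end{equation}

\subsection{Convergence to a standing wave}

Consider the first alternative in \eqref{dich}. By scaling we may assume $|S|\to1$. We know that $\zeta\to0$, and we claim that $\zeta=O(t^{-3/2})$.

If not, choose $t_n\to\infty$ at which $(1+t)^{3/2}|\zeta|$ equals its maximum $M_n$ over $[0,t_n]$, with $M_n\to\infty$. Let $C_0>\sup|\zeta|$. For large $n$, the function $E_n=\min(C_0,M_n(1+t)^{-3/2})$ is an envelope on $[0,t_n]$, and $\int E_n\lesssim M_n^{2/3}=o(M_n)$. Hence the hypotheses of Lemma \ref{l:lin} hold after rescaling at $t_n$. Its conclusion contradicts $|\zeta(t_n)|=E_n(t_n)$, and the claim is proved.

We can now use the envelope $E=\min(C_0,M(1+t)^{-3/2})$, which satisfies \eqref{star}. By \eqref{drift}, $|S|=1+O(t^{-3/2})$. Let $e^{i\theta(t)}=\ell_1/|\ell_1|$. By \eqref{l12}, $q=e^{i\theta}(1+\rho)$ with $\rho=O(t^{-3/2})$. Then \eqref{quad} with $\lambda=1$ gives $2|\ell_1|=1+O(t^{-2})$.

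To find the phase, let
\[
\Pi=\partial_\lambda\ell_\lambda\big|_{\lambda=1}+\frac{\ell_1}{2\sigma}=e^{i\theta}\Big(\frac{1-\sigma}{4\sigma}+O(t^{-3/2})\Big).
\]
By \eqref{ell},
\[
(D-1)\Pi=2\ell_1-q+\frac{(|q|^{2\sigma}-1)q}{2\sigma}=e^{i\theta}\big(-i\Im\rho+O(t^{-2})\big).
\]
Therefore $\frac d{dt}\arg\Pi=\Re(D\Pi/\Pi)=1+O(t^{-2})$. This proves alternative (a) of Theorem \ref{t:charge}.

\subsection{Exclusion of self-similar decay}

The second alternative in \eqref{dich} is statement (b) of Theorem \ref{t:charge}, except when $1/4<\sigma\le1/2$. In this range put $a=1/(4\sigma)\in[1/2,1)$ and $Q(s)=e^{as}q(e^s)$. The function $Q$ is bounded on $\R$, and \eqref{ch} becomes
\begin{equation}\label{G}
\G_a(D)Q=F(Q)+O(e^{-(1-a)s}),\qquad
\G_a(\xi)=e^{-i\pi/4}\frac{\Gamma(1-a+i\xi)}{\Gamma(\frac12-a+i\xi)} .
\end{equation}
The kernel of $\G_a(D)$ has the same singularity as that of $\Lambda$, and it decays exponentially. So, as $s\to+\infty$, the translates of $Q$ accumulate on bounded $C^1$ solutions $Q_\infty$ of $\G_a(D)Q_\infty=F(Q_\infty)$ on $\R$.

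We show that $Q_\infty=0$. Let $g=\chi Q_\infty$, where $\chi=1$ on $[-R,R]$ and $\chi$ drops to zero over intervals of unit length. Pair the equation for $g$ with $\dot g$ and with $g$. Up to errors bounded independently of $R$, we find
\[
\int\xi\Im\G_a\,|\hat g|^2=0,\qquad \int\G_a\,|\hat g|^2=2\pi\int\chi^2|Q_\infty|^{2\sigma+2}.
\]
By Lemma \ref{l:gamma}, $(\xi-\xi_1)\Im\G_a-\eta\Re\G_a\ge0$ for some $\xi_1\in\R$ and $\eta>0$. Hence $\int|Q_\infty|^{2\sigma+2}<\infty$, and $Q_\infty$ tends to zero at $\pm\infty$. The errors then tend to zero as $R\to\infty$, and $Q_\infty=0$. We have shown that $q=o(t^{-a})$.

Multiply $q$ by a cutoff which vanishes for $t\le1$ and equals $1$ for $t\ge2$. We then have
\[
q=\Lambda^{-1}G,\qquad G=F(q)+O(t^{-3/2}),\qquad G=0\ \text{ for }t\le1 .
\]

\emph{Let $a>1/2$.} Then $G$ is integrable, and $\int G=0$ because $q=o(t^{-1/2})$. Thus
\begin{equation}\label{zero}
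q(t)=c_1\int_1^\infty\big[(t-s)_+^{-1/2}-t^{-1/2}\big]G(s)\,ds .
\end{equation}
For $1/2<a'<3/2$, the modulus of this kernel maps $s^{-a'-1/2}$ to at most $Ct^{-a'}$. For every $\epsilon>0$ we have $|G|\le\epsilon s^{-1/2}|q|+C_\epsilon s^{-3/2}$. Taking $\epsilon$ small, we see that $\sup|q|/(t^{-1}+\eta t^{-a})$ is bounded independently of $\eta>0$. So $q=O(t^{-1})$.

\emph{Let $a=1/2$.} Put $y=\sqrt t\,q$, which tends to zero, and $Z=c_1\int_1^tG$. Define
\[
m(t)=t^{-1/4}+\sup_{s\le t}(s/t)^{1/4}|y(s)|,\qquad z(t)=\sup_{s\le t}(s/t)^{1/4}|Z(s)| .
\]
From
\[
y-Z=c_1\int_1^t\big[(1-s/t)^{-1/2}-1\big]G\,ds
\]
we get $|y-Z|\lesssim m^2$. Hence $Z\to0$ and $m\lesssim z+t^{-1/4}$. It follows that
\[
t\dot Z=c_1|Z|Z+O(z^3+t^{-1/2}),\qquad \Re c_1>0 .
\]
If $t^{1/4}|Z|$ were unbounded, there would be a large time $t_0$ with $|Z(t_0)|=z(t_0)\gg t_0^{-1/4}$. By the last equation $|Z|$ would increase from $t_0$ on, which is impossible. Thus $q=O(t^{-3/4})$, and so $G=O(t^{-3/2})$ and $\int G=0$. Now \eqref{zero} gives $q=O(t^{-1})$. The proof of Theorem \ref{t:charge} is complete.

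\section{Asymptotic stability}\label{s:as}

By \eqref{sine}, the radiation emitted during a time interval is controlled by an $\dot H^{1/4}$ norm of the charge. We estimate this norm first.

\begin{lemma}\label{l:reg}
Let $\zeta$ be bounded and vanish for $t<0$. Suppose that $|\zeta|\lesssim t^{-a}$ and $|\Lambda\zeta|\lesssim t^{-b}$ for $t\ge1$, where $0<b\le3/2$ and $a\ge b-1/2$. Then, for large $T$ and every interval $I\subset[T,2T]$,
\[
\Big\|p\int_Ie^{ip^2t}\zeta\,dt\Big\|_{L^2_p(\R^+)}\lesssim T^{(1-a-b)/2}.
\]
\end{lemma}

\begin{proof}
After a cutoff near $t=0$ we have $\zeta=\Lambda^{-1}G$, with $|G|\lesssim(1+t)^{-b}$. On $[T/2,3T]$ write
\[
\zeta=\Lambda^{-1}(G1_{[T/4,3T]})+Ct^{-1/2}+\zeta_1,\qquad C=c_1\int_0^{T/4}G .
\]
The first term has $\dot H^{1/2}$ seminorm and supremum $O(T^{1/2-b})$. Also
\[
|\zeta_1|+T|\dot\zeta_1|\lesssim T^{-3/2}\int_0^Ts|G|\,ds\lesssim T^{1/2-b}.
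\]
Evaluating at $t=T$ shows that $|C|T^{-1/2}\lesssim T^{1/2-b}$ as well.

Let $\chi$ be a cutoff supported in $[T/2,3T]$ and equal to $1$ on $[T,2T]$. We obtain $\|\chi\zeta\|_{\dot H^{1/2}}\lesssim T^{1/2-b}$, while $\|\chi\zeta\|_{L^2}\lesssim T^{1/2-a}$. Interpolation bounds $\|\chi\zeta\|_{\dot H^{1/4}}$ by $CT^{(1-a-b)/2}$. Multiplication by $1_I$ is bounded on $\dot H^{1/4}$, uniformly in $I$. The norm to be estimated is at most $C\|1_I\zeta\|_{\dot H^{1/4}}$.
\end{proof}

\begin{proof}[Proof of the theorem on asymptotic stability]
Suppose first that alternative (b) of Theorem \ref{t:charge} holds and $\sigma>1/4$. Apply Lemma \ref{l:reg} to $q$ itself. We take $(a,b)=(1,\frac32)$ if $\sigma\le1/2$, and $(a,b)=(\frac1{4\sigma},\frac1{4\sigma}+\frac12)$ if $\sigma>1/2$. In both cases $(a+b-1)/2=\gamma(\sigma)$. By \eqref{sine} and a dyadic summation, $e^{ip^2t}\tilde v$ converges in $L^2$ at the rate $t^{-\gamma(\sigma)}$. This is the assertion.

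There remain two cases.
\begin{itemize}
\item In alternative (a) we take $E=\min(C_0,M(1+t)^{-3/2})$ and $a=b=3/2$.
\item In alternative (b) with $\sigma\le1/4$ we take $E=E_M$, $a=\beta$ and $b=\beta(1+2\sigma)$. Here $\mu=2\sigma$.
\end{itemize}
In both cases
\[
E\lesssim t^{-a},\qquad\lambda E\lesssim t^{-b},\qquad\lambda\gtrsim t^{a-b}.
\]
By \eqref{ch}, \eqref{LS} and \eqref{star}, $\Lambda\zeta=F(q)-\lambda S+f+O(\lambda E)=O(\lambda E)$. So Lemma \ref{l:reg} applies to $\zeta$.

Let $\Psi=Se^{-\lambda x}$, whose sine transform is $pS/(p^2+\Omega)$. By \eqref{sine},
\begin{equation}\label{rad}
\partial_t\big[e^{ip^2t}(\tilde v-\tilde\Psi)\big]
=e^{ip^2t}\Big[ip\zeta-\frac{p(\dot S-i\Omega S)}{p^2+\Omega}+\frac{pS\dot\Omega}{(p^2+\Omega)^2}\Big].
\end{equation}
We integrate over $I\subset[T,2T]$. To treat the last two terms, write
\[
(p^2+\Omega(t))^{-j}=j\int_{\Omega(t)}^\infty(p^2+\Omega')^{-j-1}d\Omega',\qquad j=1,2,
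\]
and integrate first in $t$. We use \eqref{slow}, the bound $\Omega E\lesssim\sqrt\Omega\,T^{-b}$, the inequality $p(p^2+\Omega')^{-2}\lesssim p^{1/2}\Omega'^{-7/4}$, and Plancherel's theorem in the form
\[
\Big\|p^{1/2}\int e^{ip^2t}g\,dt\Big\|_{L^2_p}\lesssim\|g\|_{L^2}.
\]
The contribution of these two terms is then at most
\[
CT^{1/2-b}\int_{cT^{2(a-b)}}^\infty\Omega'^{-5/4}d\Omega'\lesssim T^{(1-a-b)/2}.
\]
Thus $v-\Psi$ differs from a Dirichlet wave by $O(t^{(1-a-b)/2})$ in $L^2$.

In alternative (a) this error is $O(t^{-1})$. By Theorem \ref{t:charge}, $\Psi$ is within $O(t^{-1})$ of the limiting standing wave.

In alternative (b) with $\sigma<1/4$, we have $(a+b-1)/2=\gamma(\sigma)$. By \eqref{dich}, $\|\Psi\|_{L^2}\lesssim|S|^{1-\sigma}\lesssim t^{-(1-\sigma)}$, and $1-\sigma\ge\gamma(\sigma)$. For $\sigma=1/4$, both $(a+b-1)/2$ and $(1-\sigma)\beta_0$ tend to $3/4$ as $\beta\to1$.

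Returning to $\R^3$ and adding the free evolution of $u_0-u_0^{\rm rad}$, we obtain \eqref{res}.
\end{proof}

\section{Optimality of the exponents}\label{s:opt}

\subsection{Near a standing wave}

By scaling let $\omega_0=1$. By orbital stability, $\omega:=\omega_\infty\in[1/2,2]$ for all data in a neighbourhood of $\Phi_1$. Fix a nonzero $\vartheta\in C_c^\infty(-5,-3)$. The function $f=v_x^0(\cdot,0)$ is a tempered distribution on $\R$ with spectrum in $(-\infty,0]$, and it depends linearly on $u_0$. Put
\[
\mathcal N_t(u_0)=\|\vartheta(D)f\|_{L^2(2t,\infty)} .
\]
We claim that
\begin{equation}\label{lower}
\mathcal N_t(u_0)\lesssim\|r_\infty(t)\|_{L^2}+t^{-3/2}.
\end{equation}

Write $q=e^{i(\omega t+\theta_\infty)}(\omega^{1/(4\sigma)}+\rho)$, with $\rho=O(t^{-1})$. For $t>0$,
\[
\big(\sqrt{\omega+D}-(1+\sigma)\sqrt\omega\big)\rho-\sigma\sqrt\omega\,\bar\rho=e^{-i(\omega t+\theta_\infty)}f+O(t^{-2}).
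\]
Localize this equation and its conjugate to the frequencies $\tau$ with $\tau+\omega\in(-5,-3)$. The conjugate forcing has no spectrum there, and $\sqrt{\omega-\tau}>(1+\sigma)\sqrt\omega$. So we can eliminate $\bar\rho$, and we find
\[
\vartheta(D)f=\vartheta_1(D)q+O(t^{-2})\qquad(t\to+\infty)
\]
for some $\vartheta_1\in C_c^\infty(-5,-3)$.

Next integrate \eqref{sine} from $t$ to $\infty$, in the sense of distributions in $p$, and use \eqref{res}. The free wave cancels. It follows that $\vartheta_1(D)(q1_{[t,\infty)})$ is the sum of a function of $L^2$ norm $O(\|r_\infty(t)\|_{L^2})$ and a fixed Schwartz function translated to $t$, up to a phase. On $(2t,\infty)$, both this Schwartz function and $\vartheta_1(D)(q1_{[0,t]})$ are negligible. This proves \eqref{lower}.

Now test the seminorm $\mathcal N_t$ on $v_0(x)=g(x-20t)$, where $g\in C_c^\infty(\R)$ is fixed and nonzero. This datum has norm $O(t)$ in $V\cap L^1$. Its sine transform contains the factors $e^{\pm20itp}$, so $\vartheta(D)f$ is the sum of two wave packets. Each has an $L^2$ norm which is positive and independent of $t$. By nonstationary phase, one packet is concentrated at negative times, and the other at the times $10t/p>4t$, with $3<p^2<5$. Hence $\mathcal N_t$ has a positive limit on these data, and its norm on $V\cap L^1$ is at least $c/t$.

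By the uniform boundedness principle, $\limsup t^{1+\epsilon}\mathcal N_t(u_0)=\infty$ on a residual set of data, simultaneously for all $\epsilon>0$. Together with \eqref{lower}, this proves part (a).

\subsection{Solutions with no standing wave}

We prescribe the charge and recover the datum. Let $w=1/t$. Suppose that $q$ and $G$ are holomorphic for $\Im w>0$, that $G=F(q)$ for $w>0$, and that
\[
w^{-1/2}q=\int_0^\infty e^{irw}g_1(r)\,dr,\qquad w^{-3/2}G=\int_0^\infty e^{irw}g_2(r)\,dr .
\]
Put $r=x^2/4$. By the explicit kernels (compare \eqref{f}), the Neumann evolution of $\sqrt{i\pi r}\,g_1$ has trace $q$. The Dirichlet evolution of $-i\sqrt{i\pi}\,g_2$ has derivative $-G$ at $x=0$. The sum of the two evolutions therefore solves \eqref{half}, with charge $q$ and datum
\begin{equation}\label{datum}
v_0=\sqrt{i\pi}\,\big(\sqrt r\,g_1-ig_2\big).
\end{equation}
By Plancherel's theorem it belongs to $C(\R^+,H^1)$ if $q\in\dot H^{1/4}\cap\dot H^{3/4}$ and $G\in\dot H^{-1/4}\cap\dot H^{1/4}$, as functions of $t\in\R$. Moreover $u_0\in L^1$ if $v_0\in L^1(dr)$.

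In our examples $q\to0$, so $\omega_\infty=0$. Then \eqref{sine} gives
\begin{equation}\label{low2}
\|r_\infty(T)\|_{L^2}+\|r_\infty(2T)\|_{L^2}\gtrsim\Big\|p\int_T^{2T}e^{ip^2t}q\,dt\Big\|_{L^2_p}.
\end{equation}
If $q\sim Ct^{-\alpha}$, the right side is at least $cT^{1/4-\Re\alpha}$, by scaling and Fatou's lemma.

We use the factor
\[
j(w)=\exp\big(-w^2(1+w^{1/4})^{-7}\big).
\]
It is positive for $w>0$, equals $1+O(w^2)$ near $0$, and decays rapidly as $|w|\to\infty$ with $\Im w\ge0$. For $\Re z>-1$ and $m>0$, the function $w^zj^m$ corresponds to a density which is bounded near $r=0$ and satisfies
\begin{equation}\label{tail}
g(r)=\frac{e^{i\pi z/2}}{\Gamma(-z)}\,r^{-1-z}+O(r^{-3-\Re z})\qquad(r\to\infty).
\end{equation}
In the first two examples $q$ and $G$ are smooth in $t$ and behave like powers at infinity, so the Sobolev conditions are immediate.

\medskip\noindent\emph{The case $\sigma>1/2$.}
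Let $a=1/(4\sigma)$. By Lemma \ref{l:gamma} there is $\xi$ with $\G_a(\xi)>0$. Put $\alpha=a-i\xi$, and choose $C>0$ with $C^{2\sigma}=\G_a(\xi)$. Take
\[
q=Cw^\alpha j,\qquad G=C^{1+2\sigma}w^{\alpha+1/2}j^{1+2\sigma}.
\]
By \eqref{tail} and the choice of $C$, the terms in $r^{-\alpha}$ cancel in \eqref{datum}. So $v_0=O(r^{-2})$, and $u_0\in V\cap L^1$. The lower bound in \eqref{low2} is $cT^{1/4-a}=cT^{-\gamma(\sigma)}$.

\medskip\noindent\emph{The case $1/4\le\sigma\le1/2$.}
Take $q=w^aj$ and $G=(w^aj)^{1+2\sigma}$, with $a=1+\epsilon$. By \eqref{tail}, both terms of \eqref{datum} are integrable in $r$. The lower bound is $cT^{-3/4-\epsilon}$.

\medskip\noindent\emph{The case $\sigma<1/4$.}
Here the charge must oscillate. Let $\beta=3/(2+4\sigma)$, and let $a=\beta+\epsilon$ with $\epsilon$ small. Take
\[
q=w^aj\,\mathcal I,\qquad G=(w^aj)^{1+2\sigma}\,\mathcal I,
\]
where $\mathcal I$ is the Blaschke product
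\begin{gather*}
\mathcal I=\prod_{J\ge1}\mathcal I_J,\qquad \mathcal I_J(w)=B_{n_J}\big(n_J(w/W_J-1)\big),\qquad B_n(z)=\prod_{m=1}^n\frac{z-m-i}{z-m+i},\\
W_J=2^{-2^J},\qquad n_J=\lceil W_J^{-2(\beta-1)}\rceil .
\end{gather*}
Since $|\mathcal I|=1$ on $\R\setminus\{0\}$, we have $G=F(q)$ for $w>0$. Also $|d\mathcal I/dt|\lesssim\sum n_JW_J<\infty$, which gives the Sobolev conditions.

To describe $B_n$, let
\[
b(z)=\frac{\Gamma(z-i)}{\Gamma(z+i)},\qquad
\varpi(z)=\frac{\sin\pi(z-i)}{\sin\pi(z+i)}=\frac{e^{2\pi iz}-e^{-2\pi}}{e^{-2\pi}e^{2\pi iz}-1}.
\]
On $z\ge0$ the function $b$ is a unimodular symbol of order zero, asymptotic to $z^{-2i}$. The function $\varpi$ is smooth and periodic. By the reflection formula,
\begin{equation}\label{Bn}
B_n(z)=\begin{cases}
b(1-z)/b(n+1-z),&z\le0,\\
\varpi(z)\,b(z)/b(n+1-z),&0\le z\le n,\\
b(z)/b(z-n),&z\ge n.
\end{cases}
\end{equation}
For $|z|\ge2n$, the function $B_n-1$ is $O(n/|z|)$, with the corresponding bounds on derivatives.

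For $\phi(w)=\int e^{irw}dm(r)$ and $s\in\{0,\frac12\}$, consider the algebra norms
\[
\|\phi\|_{s,J}=\int\big(1+|r|W_J/n_J\big)^s\,d|m|(r).
\]
Decompose $B_n-1$ dyadically with respect to the points $0$ and $n$. In $|z|\le4n$ there are $O(\log n)$ pieces, each of bounded norm by \eqref{Bn}. The norms of the remaining pieces decay geometrically. Therefore
\[
\|\mathcal I_{J'}\|_{s,J}\lesssim2^{J'}\quad(J'\le J),\qquad
\|w^zj^m(\mathcal I_J-1)\|_{s,J}\lesssim2^JW_J^z\quad(s<z<1).
\]
Now write $\mathcal I=1+\sum_J(\mathcal I_J-1)\prod_{J'<J}\mathcal I_{J'}$. For $g_1$ we use $s=\frac12$ and $z=a-\frac12$. For $g_2$ we use $s=0$ and $z=(1+2\sigma)\epsilon$. Since $(n_J/W_J)^{1/2}W_J^{a-1/2}\asymp W_J^\epsilon$, we get
\[
\int_0^\infty\big(\sqrt r\,|g_1|+|g_2|\big)dr\lesssim1+\sum_JC^J2^{J^2}W_J^\epsilon<\infty .
\]
So $u_0\in V\cap L^1$.

Finally let $T=1/(2W_J)$ and $z(t)=n_J(2T/t-1)$. On $[T,2T]$ the product of the factors of $\mathcal I$ other than $\mathcal I_J$ is a constant, up to $o(1)$. By \eqref{Bn},
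\[
q(t)=T^{-a}\big(e^{i\theta_J}\phi(t/T)\,\varpi(z(t))+o(1)\big)
\]
locally uniformly in $t/T\in(1,2)$, where $\phi$ is a fixed smooth nonvanishing function.

Pair $q$ with $\chi(t/T)\phi(t/T)e^{2\pi iz(t)}$, where $\chi\in C_c^\infty(1,2)$ is nonnegative and not zero. The first Fourier coefficient of $\varpi$ does not vanish, so the pairing has modulus at least $cT^{1-a}$. The test function has $L^2$ norm $O(T^{1/2})$. Its spectrum lies at $\tau\asymp-n_J/T$, up to rapidly decaying tails. Hence the right side of \eqref{low2} is at least
\[
c\,(n_J/T)^{1/4}T^{1/2-a}\asymp T^{-\gamma(\sigma)-\epsilon}.
\]
Since $\epsilon>0$ is arbitrary, part (b) is proved.

\appendix
\section{The phase of the multiplier $\G_a$}

\begin{lemma}\label{l:gamma}
Let $\G_a$ be defined by \eqref{G}.
\begin{itemize}
\item[(i)] If $1/4<a<1/2$, then $\G_a(\xi)>0$ for some $\xi\in\R$.
\item[(ii)] If $1/2\le a<1$, there are $\xi_1\in\R$ and $\eta>0$ such that $(\xi-\xi_1)\Im\G_a-\eta\Re\G_a\ge0$ on $\R$.
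\end{itemize}
\end{lemma}

\begin{proof}
By Stirling's formula,
\begin{equation}\label{stir}
\G_a(\xi)=e^{-i\pi/4}\big(\tfrac14-a+i\xi\big)^{1/2}\big(1+O(\xi^{-2})\big).
\end{equation}
So for $a>1/4$ the argument of $\G_a$ is small and positive when $\xi$ is large and positive. In case (i) this argument is continuous and equals $-\pi/4$ at $\xi=0$. This proves (i).

For (ii), put $z=\frac12-a+i\xi$. Then
\[
\frac d{d\xi}\arg\G_a=\Re B(z),\qquad B(z)=\sum_{n\ge0}\frac{(-1)^n}{z+n/2}=\frac1z-B\big(z+\tfrac12\big).
\]
For $\Re z>1/4$ we have
\[
B(z)=\int_0^\infty\frac{e^{-(z-1/4)s}}{2\cosh(s/4)}\,ds .
\]
Its real part is the cosine transform of the product of $e^{-(\Re z-1/4)|s|}$ and $1/(2\cosh(s/4))$. Both factors have positive Fourier transforms, so $\Re B>0$ in this half-plane.

The recursion gives $\Re B(z)=-\Re B(z+\frac12)<0$ on the line $\Re z=0$. It gives $\Re B(z)=-\Re B(z+\frac32)<0$ on the line $\Re z=-\frac12$. The polar parts $1/z$ and $-1/(z+\frac12)$ have negative real part between these lines. By the maximum principle, $\Re B<0$ in the strip. Hence $\arg\G_a$ is strictly decreasing wherever $\G_a\ne0$.

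If $a>1/2$, the argument decreases from $3\pi/2$ to $0$. Let $\xi_1$ be the point where it equals $\pi$. Then $(\xi-\xi_1)\Im\G_a>0$ for $\xi\ne\xi_1$, and $\Re\G_a(\xi_1)<0$. By \eqref{stir}, $(\xi-\xi_1)\Im\G_a\gtrsim|\G_a|$ for large $|\xi|$. So any small $\eta$ works.

If $a=1/2$, then $\G_a=\sqrt\pi e^{i\pi/4}\xi+O(\xi^2)$ near $0$. The argument lies in $(0,\pi/4)$ for $\xi>0$, and in $(-3\pi/4,-\pi/2)$ for $\xi<0$. Using \eqref{stir} again, we get $|\Im\G_a-\Re\G_a|\lesssim\xi\Im\G_a$ on $\R$. We take $\eta$ small and $\xi_1=-\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFT} R. Adami, G. Dell'Antonio, R. Figari and A. Teta. The Cauchy problem for the Schr\"odinger equation in dimension three with concentrated nonlinearity. \emph{Ann. I. H. Poincar\'e}, 20:477--500, 2003.

\bibitem{ADFT2} R. Adami, G. Dell'Antonio, R. Figari and A. Teta. Blow-up solutions for the Schr\"odinger equation in dimension three with a concentrated nonlinearity. \emph{Ann. I. H. Poincar\'e}, 21:121--137, 2004.

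\bibitem{ADO} R. Adami, D. Noja and C. Ortoleva. Orbital and asymptotic stability for standing waves of a NLS equation with concentrated nonlinearity in dimension three. arXiv:1207.5677.

\bibitem{ADO2} R. Adami, D. Noja and C. Ortoleva. Asymptotic stability for standing waves of a NLS equation with concentrated nonlinearity in dimension three. II. arXiv:1507.04626.

\bibitem{BKKS} V. S. Buslaev, A. I. Komech, E. A. Kopylova and D. Stuart. On asymptotic stability of solitary waves in Schr\"odinger equation coupled to nonlinear oscillator. \emph{Comm. Partial Differential Equations}, 33:669--705, 2008.

\bibitem{BP} V. S. Buslaev and G. Perelman. Scattering for the nonlinear Schr\"odinger equation: states close to a soliton. \emph{St. Petersburg Math. J.}, 4:1111--1142, 1993.

\bibitem{CCLR} O. Costin, R. D. Costin, J. L. Lebowitz and A. Rokhlenko. Evolution of a model quantum system under time periodic forcing: conditions for complete ionization. \emph{Comm. Math. Phys.}, 221:1--26, 2001.

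\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Visan. Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity. \emph{Proc. Amer. Math. Soc.}, 2026, doi:10.1090/proc/17760.

\bibitem{HL} J. Holmer and C. Liu. Blow-up for the 1D nonlinear Schr\"odinger equation with point nonlinearity II: supercritical blow-up profiles. \emph{Commun. Pure Appl. Anal.}, 20, 2021.

\bibitem{KK} A. I. Komech and A. A. Komech. Global attractor for a nonlinear oscillator coupled to the Klein--Gordon field. \emph{Arch. Ration. Mech. Anal.}, 185:105--142, 2007.

\bibitem{KKS} A. I. Komech, E. A. Kopylova and D. Stuart. On asymptotic stability of solitons for nonlinear Schr\"odinger equation. arXiv:0807.1878.

\bibitem{MM} Y. Martel and F. Merle. A Liouville theorem for the critical generalized Korteweg--de Vries equation. \emph{J. Math. Pures Appl.}, 79:339--425, 2000.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. \emph{Duke Math. J.}, 139:555--579, 2007.

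\bibitem{SW} A. Soffer and M. Weinstein. Multichannel nonlinear scattering for nonintegrable equations. \emph{Comm. Math. Phys.}, 133:119--146, 1990.

\bibitem{T} L. Tentarelli. A general review on the NLS equation with point-concentrated nonlinearity. \emph{Commun. Appl. Ind. Math.}, 14:62--84, 2023.

\end{thebibliography}

\end{document}
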